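\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\pr}[1]{\mathbb{P}^{#1}}
\newcommand{\fx}{\Sigma_X}
\newcommand{\fy}{\Sigma_Y}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}_1}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\begin{center}
{\Large\em Blowing down toric Fano varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent Let $X$ be a smooth toric Fano variety and $f\colon X\to Y$ an
equivariant birational morphism onto a smooth complete toric variety. Up to
dimension 4, $f$ is always a composite of smooth equivariant blow-ups. This was
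proved by H.~Sato \cite{sato} in dimension 3, and by C.~Casagrande \cite{cas} in
dimension 4, by listing the 17 ways in which $\fx$ can subdivide a maximal cone
of $\fy$. For an arbitrary source the statement already fails for 3-folds, and
blow-downs have to be allowed too \cite{morelli,wlo,tz}.

In higher dimensions two questions have, to our knowledge, remained open. Does
the factorization still exist? And if $f$ is a single smooth blow-up, must $Y$ be
projective? The second question was answered positively for 3-folds by
L.~Bonavero \cite{bon}. It is raised in general in \cite{cas}, where it is shown
that in a counterexample the center would have dimension and codimension at
least 3. We show that both answers are negative, and for both questions we find
the exact bound on the dimension of the fibers of $f$ under which the answer is
positive.

We begin with projectivity. We prove that \emph{for every $n\geq 10$ there is a
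smooth, complete, non-projective toric $n$-fold that becomes Fano after one
smooth equivariant blow-up}. Moreover, \emph{the center of such a blow-up can
have any codimension $c\geq 3$, and $Y$ can be chosen without non-constant
morphisms to projective varieties} (theorem~\ref{nonproj}). The reason is that
\emph{every smooth equivariant blow-up with projective source is the restriction,
to invariant subvarieties, of one with Fano source}, and the two have the same
nef cones (theorem~\ref{embed}).

The second part of the paper is about factorization. Our main result here is
that \emph{in every dimension, if the fibers of $f$ have dimension at most 3,
then $f$ is a composite of smooth equivariant blow-ups} (theorem~\ref{facto}).
This contains the 4-dimensional theorem of \cite{cas}, and the proof does not use
the list of subdivisions. The bound is optimal: \emph{for every $n\geq 6$ there
is a birational morphism from a toric Fano variety onto $\pr{n}$, with fibers of
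dimension at most 4, that does not factor through any smooth blow-up of $\pr{n}$}
(theorem~\ref{counter}).

These bounds are sharp for the fibers, but we do not determine the smallest
dimension of $X$ in either problem. Projectivity remains undecided in dimensions
6 to 9, and factorization for morphisms of 5-folds that contract a divisor to a
point.

The examples are built with the wedge construction, which goes back to G.~Ewald
\cite{ewald} in the toric setting; see also \cite{bbcg,cp}. Wedges were used by
C.~Haase and I.~Melnikov \cite{hm} to make lattice polytopes reflexive, by Sato
\cite{sato2} to pass from weak Fano to Fano varieties, and by P.~Bakhtary
\cite{bak} in the study of non-projective fans. For the factorization theorem we
use, as in \cite{sato,cas}, Batyrev's primitive relations and Reid's description
of extremal rays. Instead of classifying subdivisions, we look only for the first
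blow-up, and study what can obstruct it.

\bigskip

{\bf\noindent Contents:}

\medskip

\noindent 1. Preliminaries: relations and ampleness\dotfill\pageref{s1}\\
2. Wedges of toric varieties\dotfill\pageref{s2}\\
3. Fano blow-ups of non-projective varieties\dotfill\pageref{s3}\\
4. Factorization of morphisms whose source is Fano\dotfill\pageref{s4}\\
5. Fibers of dimension at most 3: analysis of the covers\dotfill\pageref{s5}

\medskip

\noindent References\dotfill\pageref{refs}

\section{Preliminaries: relations and ampleness}\label{s1}

In this section we fix the notation and state the known results that we use. For
toric geometry in general we refer to \cite{oda,cls}.

Toric varieties are smooth and complete. The fan of $X$ in $N_\Q$ is $\fx$, the
set of primitive generators of its rays is $G(\fx)$, and $V(\sigma)$ is the orbit
closure of $\sigma\in\fx$. When we say that some generators \emph{span a cone},
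we mean a cone of the fan. The smooth equivariant blow-up along
$V(\langle y_1,\dots,y_k\rangle)$ is the star subdivision at $y_1+\dots+y_k$.

The group $\A(X)$ of 1-cycles modulo numerical equivalence is dual to $\Pic X$,
and is the lattice of integral relations among the generators. We write a
relation as
\[
r\colon\quad a_1x_1+\dots+a_hx_h=b_1y_1+\dots+b_ky_k,
\]
with positive coefficients and distinct generators. Its intersection with a
divisor $D=\sum m(x)V(x)$ is $D\cdot r=\sum a_im(x_i)-\sum b_jm(y_j)$, and its
\emph{degree} is $-K_X\cdot r=\sum a_i-\sum b_j$. We call a non-zero relation
\emph{positive} if $y_1,\dots,y_k$ span a cone; here $k=0$ is allowed.

\begin{lemma}\label{ample}
A divisor $D$ is nef (respectively, ample) if and only if $D\cdot r\geq0$
(respectively, $D\cdot r>0$) for every positive relation $r$.
\end{lemma}

\begin{proof}
The condition is sufficient, because the classes of invariant curves are
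positive relations. Conversely, let $\varphi$ be the piecewise linear function
with values $m(x)$ on the generators. If $D$ is nef, then $\varphi$ is convex, so
$\sum b_jm(y_j)=\varphi(\sum a_ix_i)\leq\sum a_im(x_i)$. If $D$ is ample,
equality would force the $x_i$ to span a cone. The same vector would then lie in
the relative interiors of two different cones.
\end{proof}

A \emph{primitive collection} is a minimal set of generators that does not span
a cone. Writing its sum in terms of the cone that contains it, we get its
\emph{primitive relation}.

\begin{prop}[Batyrev \cite{bat1}]\label{batyrev}
If $X$ is projective, a divisor is ample if and only if it has positive
intersection with every primitive relation.
\end{prop}

\begin{prop}[Sato \cite{sato}, section 4]\label{rule}
Let $S$ be a set of at least two generators spanning a cone, and blow up the
corresponding subvariety, with new generator $x$. The primitive collections of
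the blow-up are: $S$; the old primitive collections not containing $S$; and the
minimal sets among the $(P\smallsetminus S)\cup\{x\}$, where $P$ is an old
primitive collection meeting $S$.
\end{prop}

On a toric Fano variety a primitive relation of degree one is extremal
(\cite{contr}, proposition 4.3). Hence Reid's description of extremal rays
gives the following.

\begin{teo}[Reid \cite{reid}; see \cite{cas}, 1.3 and 1.6]\label{reid}
Let $X$ be Fano and let $x_1+\dots+x_h=b_1y_1+\dots+b_ky_k$ be a primitive
relation of degree one. Let $B$ be a set of generators that spans a cone,
contains all the $y_j$ and none of the $x_i$. Then $B$ together with any $h-1$ of
the $x_i$ spans a cone.
\end{teo}

\begin{teo}[Casagrande \cite{cas}, lemma 2.3 and proof of theorem 2.4]\label{pairs}
Let $X$ be Fano and $x\in G(\fx)$.
\begin{enumerate}[(i)]
\item If $y\neq z$ are generators such that $x+y$ and $x+z$ are generators, then
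$x+y+z=0$.
\item If $x$ lies in three primitive collections of order two, then it lies in
no other primitive collection.
\end{enumerate}
\end{teo}

\section{Wedges of toric varieties}\label{s2}

Let $Z$ be a toric variety, not necessarily projective, with set of generators
$G$, and let $m\colon G\to\Z_{>0}$ be a function. Let $G(m)$ be the set obtained
by replacing each $x\in G$ with $m(x)$ copies $x^{(1)},\dots,x^{(m(x))}$. We
embed $\Z^G$ in $\Z^{G(m)}$ by sending each $x$ to the sum of its copies, and set
\[
N(m)=\Z^{G(m)}/\A(Z).
\]
For $B\subseteq G(m)$, let $\overline B$ be the set of those $x\in G$ all of whose
copies lie in $B$. We call $B$ \emph{admissible} if $\overline B$ spans a cone of
$\Sigma_Z$. The following properties are essentially known
\cite{ewald,bbcg,cp,sato2,bak}; we prove them in the form that we need.

\begin{prop}\label{wedge}
\begin{enumerate}[(i)]
\item The admissible sets span the cones of a smooth complete fan in $N(m)_\Q$.
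The associated variety $Z(m)$, the \emph{wedge} of $Z$, has dimension
$\dim Z+\sum_x(m(x)-1)$ and contains $Z$ as an invariant subvariety.
\item There is an isomorphism $\Pic Z(m)\simeq\Pic Z$ that preserves nefness and
ampleness, and sends $-K_{Z(m)}$ to $\sum_x m(x)V(x)$.
\item Let $f\colon X\to Y$ be an equivariant birational morphism, and let
$m\colon G(\fx)\to\Z_{>0}$ be equal to $1$ outside $G(\fy)$. Then $f$ extends to
an equivariant birational morphism $X(m)\to Y(m)$. If $f$ is the blow-up along
$V(\tau)$, the extension is the blow-up along $V(\tau(m))$, where $\tau(m)$ is
spanned by all the copies of the generators of $\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The lattice $N=\Z^G/\A(Z)$ is a subgroup of $N(m)$, with quotient
$\bigoplus_x\Z^{m(x)}/\Z(1,\dots,1)$. Consider a combination
$\sum c_{x,i}x^{(i)}$ with non-negative coefficients, and write
$c_{x,i}=a_{x,i}+b_x$, where $b_x=\min_ic_{x,i}$. Its support is admissible if
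and only if $\{x\,|\,b_x>0\}$ spans a cone. Now let $\xi\in N(m)_\Q$. Its class in
the quotient determines numbers $a_{x,i}$ with $\min_ia_{x,i}=0$ such that
$\xi-\sum a_{x,i}x^{(i)}\in N_\Q$, and then the fan $\Sigma_Z$ determines the
$b_x$. Thus $\xi$ is in exactly one way a non-negative combination with
admissible support, and the coefficients are integers if $\xi\in N(m)$. This says
that we have a smooth complete fan. The copies $x^{(i)}$ with $i\geq2$ span a
cone, whose orbit closure is $Z$.

(ii) By construction $\A(Z(m))=\A(Z)$: in a relation, each generator is replaced
by the sum of its copies. Positive relations correspond to positive relations,
and dually $V(x^{(i)})$ corresponds to $V(x)$. Now apply lemma~\ref{ample}.

(iii) The lattices of $X(m)$ and $Y(m)$ coincide, because both contain $N$ with
the same quotient. Let $B$ be admissible for $X$, and let $\sigma\in\fy$ contain
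$\overline B$. The copies of the generators of $\sigma$, together with those
elements of $B$ that are copies of generators of $\fy$, form an admissible set
for $Y$, whose cone contains $B$. So the fan of $X(m)$ subdivides that of $Y(m)$.

Suppose that $f$ is the blow-up along $V(\tau)$, with new generator $x$. Then $x$
is the sum of the generators of $\tau(m)$. Let $B$ be a set of generators of
$Y(m)$. It spans a cone of $X(m)$ if and only if $\overline B$ spans a cone of $Y$
not containing $\tau$. The set $B\cup\{x\}$ spans a cone of $X(m)$ if and only
if, in addition, $\overline B$ and $\tau$ lie in a common cone of $Y$. These are
the conditions that define the star subdivision of $\tau(m)$.
\end{proof}

\begin{teo}\label{embed}
Let $f\colon X\to Y$ be a smooth equivariant blow-up, with $X$ projective. Then
there is a function $m$ such that $X(m)$ is Fano and $X(m)\to Y(m)$ is a smooth
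equivariant blow-up. The nef cones of $X(m)$ and $Y(m)$ are those of $X$ and $Y$.
\end{teo}

\begin{proof}
Let $V(x)$ be the exceptional divisor. The polytope of a sufficiently divisible
ample class has a lattice point in the relative interior of the facet that
corresponds to $x$. Taking this point as the origin, we get an ample divisor
$H=\sum a(v)V(v)$ with $a(x)=0$ and all $a(v)\geq0$. For $k\gg0$ the divisor
$kH-K_X$ is ample, and proposition~\ref{wedge} applies to $m=ka+1$.
\end{proof}

\section{Fano blow-ups of non-projective varieties}\label{s3}

In this section we answer the question on projectivity.

\begin{teo}\label{nonproj}
For each of the following conditions there is a smooth equivariant blow-up
$X\to Y$, with center $A\subset Y$, such that $X$ is Fano, $Y$ is not projective,
and the condition holds:
\begin{enumerate}[(i)]
\item $\dim Y$ is any given integer $n\geq10$, $\dim A=6$ and $\rho_Y=4$;
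\item $A$ has codimension $3$;
\item every nef line bundle on $Y$ is trivial, so that every morphism from $Y$ to
a projective variety is constant.
\end{enumerate}
\end{teo}

\noindent\emph{Remark:} $Y$ is projective if $\rho_Y\leq3$ \cite{ks}, and also if
$A$ has codimension~2 (\cite{cas}, section 4). So the Picard number in (i) is the
smallest possible, and by (i) and (ii) the codimensions that occur are exactly
the integers $c\geq3$.

\medskip

For (ii) we need an ample divisor with prescribed small coefficients near the
exceptional divisor. We get it from the following form of toric resolution.

\begin{lemma}\label{resolve}
Let $\Delta$ be a complete projective fan, not necessarily simplicial, and
$\Delta_0$ a subfan. Then $\Delta$ has a projective subdivision containing
$\Delta_0$, in which every maximal cone has the form
$\tau+\langle w_1,\dots,w_r\rangle$, where $\tau\in\Delta_0$ and the $w_j$ give a
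basis of $N/(N\cap\operatorname{span}\tau)$.
\end{lemma}

\begin{proof}
We use only star subdivisions, which preserve projectivity. First subdivide at
an interior vector of each cone of $\Delta\smallsetminus\Delta_0$, in order of
decreasing dimension. After this, every maximal cone has the form
$\tau+\langle w_1,\dots,w_r\rangle$, where $\tau\in\Delta_0$, and the $w_j$ are
the generators of its rays not in $\Delta_0$ and are linearly independent modulo
$\tau$. Let $\mu$ be the index of the subgroup that they generate in
$N/(N\cap\operatorname{span}\tau)$.

If $\mu>1$, there is a primitive lattice vector $w=a+\sum\lambda_jw_j$, with
$a\in\tau$, $0\leq\lambda_j<1$, and some $\lambda_j\neq0$. Subdivide at $w$; this
does not affect $\Delta_0$. The non-zero coefficients $\lambda_j$ are the same in
all maximal cones containing $w$. Each such cone is replaced by cones of the same
form. In each of them, either some $w_j$ has been replaced by $w$, and the index
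is multiplied by $\lambda_j$, or $\tau$ has been replaced by one of its facets.
In both cases the pair $(\dim\tau,\mu)$ decreases lexicographically. So the
process ends, with $\mu=1$ in every maximal cone.
\end{proof}

\begin{proof}[Proof of theorem \ref{nonproj}]
In each case we construct a blow-up $X\to Y$ with $X$ projective and $Y$
non-projective, and then pass to a wedge.

\medskip

\noindent(i) We use a 4-dimensional variant of Oda's non-projective 3-fold (see
\cite{oda} and \cite{contr}, section 2). Let $a,b,e_1,e_2,e_3$ be the generators
of the fan of $\pr4$. Let $X$ be obtained by four smooth blow-ups, which add, in
this order, the generators
\[
v_2=a+b+e_2,\qquad v_3=a+e_3,\qquad v_1=a+b+e_1,\qquad x=v_2+e_1.
\]
Then $X$ is projective. Put $k=n-7\geq3$, and set $m(e_2)=k$, $m(e_3)=4$,
$m(v_3)=2$, and $m=1$ on the other generators. By proposition~\ref{rule}, $X$ has
eleven primitive relations. We list them with their intersections with
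$D=\sum m(v)V(v)$:
\[
\begin{array}{rl|c@{\qquad\quad}l|c}
\gamma\colon& v_1+e_2=x & k & a+b+e_1=v_1 & 2\\
\omega_1\colon& v_2+e_1=x & 1 & a+b+e_2=v_2 & k+1\\
\omega_2\colon& v_1+e_3=v_3+b+e_1 & 1 & a+e_3=v_3 & 3\\
\omega_3\colon& v_3+b+e_2=v_2+e_3 & k-2 & x+e_3=0 & 5\\
& v_1+v_2+v_3=2a+b & 1 & x+v_3=a & 2\\
& x+a+b=v_1+v_2 & 1 & &
\end{array}
\]
By proposition~\ref{batyrev}, $D$ is ample.

The list shows that the maximal cones containing $x$ are obtained by choosing one
element from each of the pairs $\{v_1,e_2\}$, $\{v_2,e_1\}$, $\{a,b\}$. Since
$x=v_1+e_2$, these eight cones are the star subdivision of the four smooth cones
$\langle v_1,e_2,p,q\rangle$, with $p\in\{v_2,e_1\}$ and $q\in\{a,b\}$. Hence $X$
is the blow-up of a smooth complete toric 4-fold $Y$ along
$V(\langle v_1,e_2\rangle)$, and $\rho_Y=4$. On $Y$ the relations $\omega_2$,
$\omega_3$ and $v_2+e_1=v_1+e_2$ are positive, and their sum is zero. By
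lemma~\ref{ample}, $Y$ is not projective.

By proposition~\ref{wedge}, $Y(m)$ is non-projective, of dimension $k+7=n$ and
Picard number 4. The variety $X(m)$ is Fano, and is the blow-up of $Y(m)$ along a
center of codimension $m(v_1)+m(e_2)=n-6$.

\medskip

\noindent(ii) Let $N$ have basis $z_1,z_2,z_3,p_1,p_2,p_3$, with indices taken
modulo 3, and set $t_i=z_{i+1}+z_{i+2}+p_i-p_{i+1}$. We have four relations, whose
sum is zero:
\begin{align*}
\beta_0\colon&\quad t_1+t_2+t_3=2z_1+2z_2+2z_3,\\
\beta_i\colon&\quad z_{i+1}+z_{i+2}+p_i=t_i+p_{i+1}\qquad(i=1,2,3).
\end{align*}
For $i=0,1,2,3$, let $\sigma_i$ be the cone generated by the vectors that occur in
$\beta_i$. These vectors generate $N\cap\operatorname{span}\sigma_i$, and
$\beta_i$ is the only relation among them. So the cones obtained by omitting one
vector of the left side are smooth. They form a subdivision of $\sigma_i$ that
does not subdivide any proper face; in particular the proper faces are smooth.

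The nine vectors $z_i,p_i,t_i$ generate a strictly convex cone $\Gamma$, because
the sum of the coordinates is positive on them. Each $\sigma_i$ is a face of
$\Gamma$. Indeed, in the dual basis, $\sigma_0$ is cut out by
$p_1^*+p_2^*+p_3^*$, and $\sigma_i$ by $2z_i^*+p_{i+2}^*$ for $i=1,2,3$. Choose a
complete projective fan having $\Gamma$ as a cone; for instance, the fan over the
faces of a pyramid that has a slice of $\Gamma$ as its base and the origin in its
interior. Apply lemma~\ref{resolve} to the subfan of the faces of
$\sigma_0,\dots,\sigma_3$, and let $\Delta'$ be the result. Then subdivide each
$\sigma_i$ as above, and accordingly each cone
$\sigma_i+\langle w_1,\dots,w_r\rangle$. We get the fan of a smooth complete
variety $Y$. The four relations $\beta_i$ are positive on $Y$, so $Y$ is not
projective.

Let $X$ be the blow-up of $Y$ along $V(\langle z_1,z_2,z_3\rangle)$. The new
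generator $x$ lies in the relative interior of $\sigma_0$. Let $\varphi$ be an
integral strictly convex function on $\Delta'$. After multiplying it by a
positive integer and subtracting a linear function, we may assume that
$\varphi\geq0$ and that $\varphi$ vanishes on $\sigma_0$. The divisor
$H=\sum\varphi(v)V(v)$ on $X$ is nef. It has intersection zero only with the
invariant curves whose cone meets the interior of a maximal cone of $\Delta'$.
The classes of these curves are
\[
\beta_1,\quad\beta_2,\quad\beta_3,\qquad z_1+z_2+z_3=x,\qquad t_1+t_2+t_3=2x,
\]
and they all have positive degree. Hence $kH-K_X$ is ample for $k\gg0$. The
function $m=k\varphi+1$ is equal to $1$ on $x,z_1,z_2,z_3$. Therefore $X(m)$ is
Fano, and it is the blow-up of the non-projective variety $Y(m)$ along a center
of codimension 3.

\medskip

\noindent(iii) We use a 3-fold of O.~Fujino and S.~Payne \cite{fp}, and check
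that it has a projective blow-up. Let $v_1,v_2,v_3$ be the standard basis of
$\Z^3$, and
\[
v_4=(0,-1,-1),\qquad v_5=(-1,0,-1),\qquad v_6=(-2,-1,0).
\]
Start from the $\pr2$-bundle over $\pr1$ with primitive collections
$\{v_1,v_3,v_5\}$ and $\{v_2,v_6\}$. Subdivide successively at the lattice vectors
\[
v_4=3v_1+v_5+v_6,\qquad v_7=\tfrac13(2v_4+v_5+v_6),\qquad
v_8=\tfrac12(v_5+v_6+v_7).
\]
The result is a smooth projective 3-fold $Y'$, whose fan contains
$\langle v_1,v_5,v_2\rangle$ and $\langle v_1,v_5,v_4\rangle$. Since
$v_1+v_5=v_2+v_4$, we can replace these two cones by $\langle v_2,v_4,v_1\rangle$
and $\langle v_2,v_4,v_5\rangle$, and get a smooth complete 3-fold $Y$. The
blow-up $X$ of $Y$ along $V(\langle v_2,v_4\rangle)$ is also the blow-up of $Y'$
along $V(\langle v_1,v_5\rangle)$, so it is projective.

On $Y$, the four relations
\[
v_1+v_5=v_2+v_4,\quad v_2+v_6=2v_3+2v_5,\quad v_3+v_4=2v_1+v_6,\quad
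v_1+v_3+v_5=0
\]
are positive and have sum zero. So a nef divisor has intersection zero with all
of them. They span the space of relations among $v_1,\dots,v_6$; hence, up to a
linear function, the convex function of the divisor vanishes on these six
vectors. As they span $N_\Q$ positively, this function is nowhere positive, and
so it is zero. Thus every nef line bundle on $Y$ is trivial, and we conclude by
theorem~\ref{embed}.
\end{proof}

\section{Factorization of morphisms whose source is Fano}\label{s4}

From now on, $f\colon X\to Y$ is an equivariant birational morphism of toric
$n$-folds and $X$ is Fano. We do not assume that $Y$ is projective.

\begin{teo}\label{facto}
If all fibers of $f$ have dimension at most $3$, then $f$ is a composite of
smooth equivariant blow-ups.
\end{teo}

\begin{cor}
The morphism $f$ is a composite of smooth equivariant blow-ups if $n\leq4$, or if
$n=5$ and $f$ contracts no divisor to a point.
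\end{cor}

\noindent By \cite{cas}, corollary 4.2, no divisor is contracted to a point when
$\rho_Y\geq4$.

\begin{teo}\label{counter}
For every $n\geq6$ there are a toric Fano $n$-fold $X$ with $\rho_X=4$ and an
equivariant birational morphism $X\to\pr n$, with fibers of dimension at most
$4$, that does not factor through the blow-up of any smooth subvariety of $\pr n$
of codimension at least $2$.
\end{teo}

We first translate the problem in terms of fans. Let
$\sigma=\langle y_1,\dots,y_n\rangle$ be a maximal cone of $\fy$. For
$v=\sum v_iy_i\in\sigma$, the \emph{support} of $v$ is $\{i\,|\,v_i>0\}$. The
support of a cone $\kappa\in\fx$ contained in $\sigma$ is the union of the
supports of its generators. If it has $s$ elements, then the orbit of $\kappa$
maps onto an orbit of $Y$ with fibers of dimension $s-\dim\kappa$. So the largest
dimension of a fiber of $f$ is the largest value of $s-\dim\kappa$.

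For $S\subseteq\{1,\dots,n\}$ we write $y_S=\sum_{i\in S}y_i$, and we abbreviate
$y_{\{1,2,3\}}$ to $y_{123}$.

\begin{defi}
A set $S$ is a \emph{block} if $|S|\geq2$ and $y_S\in G(\fx)$; it is a
\emph{$k$-block} if $|S|=k$. For $v\in\sigma$, set
\[
U_S(v)=\{i\in S\,|\,v_i>\min_{j\in S}v_j\}.
\]
A \emph{cover} of $S$ in $\sigma$ is a set of generators $v$ of $\fx$, lying in
$\sigma$ and spanning a cone of $\fx$, such that the union of the sets $U_S(v)$ is
$S$.
\end{defi}

\noindent Note that $U_S(y_R)$ is empty if $S\subseteq R$, and is $S\cap R$
otherwise. When several cones of $\fy$ are involved, we regard a block as a set
of generators of $\fy$. We say that it has a cover if it has one in some maximal
cone of $\fy$ containing it.

\begin{lemma}\label{criterion}
Let $S$ be a block. Then $f$ factors through the blow-up of $Y$ with new
generator $y_S$ if and only if $S$ has no cover.
\end{lemma}

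\begin{proof}
A maximal cone $\sigma$ containing $S$ is subdivided by the blow-up into the
cones $\{v\in\sigma\,|\,i\notin U_S(v)\}$, for $i\in S$. A cone of $\fx$ inside
$\sigma$ lies in one of them if and only if its generators are not a cover.
\end{proof}

\begin{proof}[Proof of theorem \ref{counter}]
Let $e_1,\dots,e_4$ be a basis of $N$, let $e_0=-e_1-\dots-e_4$, and set
$v_i=e_i+e_{i+1}$ for $i=1,2,3$. In the dual space consider the polyhedron
\[
u_1,\dots,u_4\geq0,\qquad u_1+u_2\geq2,\qquad u_2+u_3\geq3,\qquad u_3+u_4\geq2 .
\]
At a vertex we have $u_1=\max(0,2-u_2)$ and $u_4=\max(0,2-u_3)$. So there are
five vertices, with the following normal cones:
\[
\begin{array}{ll@{\qquad}ll}
(2,0,3,0)\colon&\langle e_2,e_4,v_1,v_2\rangle&
(0,3,0,2)\colon&\langle e_1,e_3,v_2,v_3\rangle\\
(1,1,2,0)\colon&\langle e_4,v_1,v_2,v_3\rangle&
(0,2,1,1)\colon&\langle e_1,v_1,v_2,v_3\rangle\\
(0,2,2,0)\colon&\langle e_1,e_4,v_1,v_3\rangle.&&
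\end{array}
\]
These cones are smooth and subdivide $\langle e_1,\dots,e_4\rangle$. Now add the
inequality $u_1+\dots+u_4\leq n+1$, which is strict at the five vertices. The
normal fan of the resulting polytope is obtained by joining $e_0$ to the boundary
of this subdivision. It defines a smooth projective 4-fold $Z$ with a birational
morphism to $\pr4$.

Let $m$ be given by the lattice distances from the point $(1,2,2,1)$ to the
facets:
\[
m(e_0)=n-5,\qquad m(e_2)=m(e_3)=2,\qquad m=1\ \text{ on }e_1,e_4,v_1,v_2,v_3 .
\]
Then $\sum m(v)V(v)$ is ample. By proposition~\ref{wedge}, $X=Z(m)$ is Fano, has
Picard number 4, and maps birationally onto $\pr4(m)=\pr n$. Call
$y_1,\dots,y_6$ the copies of $e_1,\dots,e_4$, in order. The three new generators
are
\[
v_1=y_{123},\qquad v_2=y_{2345},\qquad v_3=y_{456}.
\]
The number $s-\dim\kappa$ does not decrease when a generator of the fan of
$\pr n$ is removed from $\kappa$. So its largest value is 4, attained by
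$\langle v_1,v_3\rangle$.

Suppose that $X\to\pr n$ factors through the blow-up of a smooth irreducible
subvariety. The exceptional divisor is then the image of some $V(v_i)$, so the
blow-up is the equivariant one with new generator $v_i$. This contradicts
lemma~\ref{criterion}, because the three blocks have the covers $\{y_1,v_2\}$,
$\{v_1,v_3\}$ and $\{v_2,y_6\}$.
\end{proof}

\section{Fibers of dimension at most 3: analysis of the covers}\label{s5}

This section contains the proof of theorem~\ref{facto}, so we assume that the
fibers of $f$ have dimension at most 3. We have to find a block without covers.
We first work in a fixed maximal cone $\sigma=\langle y_1,\dots,y_n\rangle$ of
$\fy$, and compare different cones at the end. ``Generator'' and ``spans a
cone'' refer to $\fx$.

A \emph{decomposition} of $\xi\in N$ is an expression of $\xi$ as a sum of
generators, with repetitions allowed; its \emph{length} is the number of terms.
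Exactly one decomposition has terms that span a cone, and these terms lie in
$\sigma$ if $\xi$ does. Since $-K_X$ is ample, lemma~\ref{ample} gives the
principle on which all our arguments rest:
\begin{equation}\label{short}\tag{$*$}
\begin{minipage}{0.85\textwidth}\em
the decomposition whose terms span a cone is strictly shorter than every other
decomposition of the same vector.
\end{minipage}
\end{equation}
We denote its length by $\ell(\xi)$. As observed by Sato (\cite{sato}, lemma 5.4),
the shortest decomposition of $y_S$ is given by a partition of $S$ into blocks
and singletons. In particular, $\sigma\in\fx$ if $\sigma$ contains no block.

By (\ref{short}), two generators in $\sigma$ fail to span a cone if and only if
their sum is a generator. In this case we call them \emph{partners}; they give a
primitive relation of degree one.

\begin{lemma}\label{basic}
\begin{enumerate}[(i)]
\item A generator in $\sigma$ has at most one partner in $\sigma$. In particular,
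distinct $2$-blocks are disjoint.
\item If $u+u'=w+w'$ are different decompositions with terms in $\sigma$, then
$u$ and $u'$ are partners. In particular, the union of two $3$-blocks with two
common elements is a block.
\item The support of a generator in $\sigma$ has at most $4$ elements, and the
union of two such supports has at most $5$.
\item $\ell(y_S)\geq|S|-3$ for every $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) follows from theorem~\ref{pairs}(i), because $\sigma$ is strictly convex, and
(ii) from (\ref{short}). By the hypothesis on the fibers, the support of a cone
$\kappa$ has at most $\dim\kappa+3$ elements. This gives (iv). It also gives
(iii), because two generators either span a cone or have a generator as their
sum.
\end{proof}

We say that a generator in $\sigma$ has
\begin{itemize}
\item \emph{type 0} if it is $y_S$, with $S$ a block or a singleton;
\item \emph{type 1} if it is $y_T+y_i$, with $T$ a block, $|T|\geq3$ and $i\in T$;
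\item \emph{type 2} if it is $y_T+y_i+y_j$, with $T$ a 4-block and $i,j$ distinct
elements of $T$.
\end{itemize}

\begin{lemma}\label{typetwo}
Suppose that $T=\{1,2,3,4\}$ is a block, set $x=y_T$, and suppose that
$w=x+y_1+y_2$ is a generator. Then:
\begin{enumerate}[(i)]
\item $w+y_3+y_4=2x$ is a primitive relation of degree one;
\item $T$ contains no $3$-block;
\item every generator with support in $T$ has type 0, 1 or 2.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The generators $w,y_3,y_4$ do not span a cone. If two of them were partners,
$2x$ would have a second decomposition of length two.

(ii) By symmetry it is enough to exclude $y_{123}$ and $y_{134}$. In the first
case $w+y_3=x+y_{123}$, so $y_{123}$ has the two partners $x$ and $y_4$. In the
second case $w+y_{134}=2x+y_1$, so $x$ and $y_1$ are partners. Then
$w+y_{134}=x+(x+y_1)$, and $x$ has a second partner.

(iii) Let $u\notin\{x,w,y_3,y_4\}$ be a generator with support in $T$ that is not
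the partner of $x$. By (i) and theorem~\ref{reid}, $x,y_3,y_4,u$ span a cone.
These cones are 4-dimensional, lie in a 4-dimensional space and have a common
facet, so there are at most two such $u$. Suppose that $v$ has support in $T$ and
has none of the three types. Then one of $y_1,y_2,v$ is the partner $p$ of $x$.
Replacing $p$ by $x+p$ in this list, we get three distinct generators $u$ as
above, a contradiction.
\end{proof}

\begin{prop}\label{types}
Every generator in $\sigma$ has type 0, 1 or 2.
\end{prop}

\begin{proof}
Let $v$ be a counterexample with the smallest sum of coordinates, and let $T$ be
its support. Then $|T|\leq4$, and by lemma~\ref{typetwo}(iii) no generator of
type 2 has support in $T$. Among the decompositions of $v$ with at least two
terms, all in $\sigma$, choose a shortest one, and let $d$ be its length. Each
proper partial sum is a shortest decomposition, so any $d-1$ terms span a cone.
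The $d$ terms together do not, so they are distinct. They have support in $T$,
and type 0 or 1.

When two terms $w,w'$ have been chosen, we call $\eta$ the sum of the other $d-2$.
From $v+(w-w')=2w+\eta$ and (\ref{short}) we get
\begin{equation}\label{nested}\tag{$**$}
\ell(w-w')\geq d .
\end{equation}

\noindent(I) \emph{Some term has type 1}, say $w=y_R+y_1$. Then $y_R$ and $y_1$
are partners, and by (\ref{nested}) neither is a term. By theorem~\ref{reid}, for
every other term $w'$, the generators $y_R$, $w$ and the terms of $\eta$ span a
cone.

Suppose that $w'$ has support $A\subseteq R$. If it had type 1, then $y_A$ would
have a second partner: namely $y_1$ if $A=R$, and $y_{R\smallsetminus A}$
otherwise. So $w'=y_A$ and $A\neq R$. If $1\notin A$, then
\[
v+y_{R\smallsetminus(A\cup\{1\})}=2y_R+\eta,
\]
so $|R|-|A|-1\geq d$. This forces $|R|=4$, $|A|=1$ and $d=2$, so that $v$ has
type~2, a contradiction. If $1\in A$, then $|A|=3$ and $|R|=4$, because $y_1$ is
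not a term and its partner is $y_R$. Then
$v+y_{R\smallsetminus A}=w+y_R+\eta$ contradicts (\ref{short}).

So no other term has support in $R$. We may then assume that $R=\{1,2,3\}$ and
$T=\{1,2,3,4\}$. Since $y_4$ is not the partner of $y_R$, the set $T$ is not a
block, and by lemma~\ref{basic}(ii) it contains no 3-block other than $R$. Hence
the other terms are among $y_4$, $y_{24}$, $y_{34}$. By lemma~\ref{basic}(i) and
(\ref{nested}) there is only one, and we may assume that it is $y_4$ or $y_{24}$.
Then $2y_R+y_4$ equals $v+y_2+y_3$ or $v+y_3$, against (\ref{short}).

\smallskip

\noindent(II) \emph{All terms have type 0, and one of them is $y_T$.} By
(\ref{nested}), every other term $y_A$ satisfies $|T|-|A|\geq d$. So either $d=2$
and $|A|\leq|T|-2$, or $d=3$, $|T|=4$ and the two other terms are distinct $y_i$.
In both cases $v$ has type 1 or 2, a contradiction.

\smallskip

\noindent(III) \emph{All terms have type 0, and $y_T$ is not one of them.} The
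supports of the terms have at most three elements. If one contained another,
(\ref{nested}) would give $d=2$, and the larger one would be $T$. So none
contains another. Two of them meet, because $v$ does not have type 0, and these
two are not both 2-blocks. Thus we may assume that one of them is $\{1,2,3\}$,
that $T=\{1,2,3,4\}$, and that all the other supports contain 4.

If $T$ is not a block, it contains no other 3-block, and up to symmetry
$v=y_{123}+y_{34}$. Then $v+y_1+y_2=2y_{123}+y_4$ contradicts (\ref{short}).

If $T$ is a block, then $y_{123}$ and $y_4$ are partners. So no 2-block contains 4,
all the supports are 3-blocks, and $d\geq3$. If $d=4$, then $v=3y_T$ is not
primitive. If $d=3$, then $v+y_i=2(y_T+y_i)$ for some $i$. The shortest
decomposition of this vector is twice that of $y_T+y_i$, so it has length at
least two and is different from $v+y_i$. This contradicts (\ref{short}).
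\end{proof}

\begin{lemma}\label{reduce}
If a block $S$ has a cover in $\sigma$, it has one without generators of type 1.
\end{lemma}

\begin{proof}
Let $v=y_T+y_i$ be a generator of type 1 in a cover. Remove $v$, $y_T$ and $y_i$
from the cover, and then add one of $y_T$, $y_i$. By theorem~\ref{reid} the new
set spans a cone. If $S\not\subseteq T$, then
$U_S(y_i)\subseteq U_S(v)=U_S(y_T)$, and we add $y_T$. If $S\subseteq T$, then
$U_S(y_T)=\emptyset$ and $U_S(v)=U_S(y_i)$, and we add $y_i$. In both cases we
get a cover with fewer generators of type~1.
\end{proof}

From now on covers are taken minimal under inclusion, and without generators of
type 1.

\medskip

\noindent\textbf{Cones containing a 4-block.} Suppose that $T=\{1,2,3,4\}$ is a
block, and set $x=y_T$. We use the letters $a,b$ for indices outside $T$. By
lemma~\ref{basic}(iv), $x+\sum_a y_a$ is the shortest decomposition of
$y_1+\dots+y_n$. Hence $x$ and the $y_a$ span a cone, and $T$ is the only 4-block
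in $\sigma$. By lemma~\ref{basic}(iii), every block has at most one element
outside $T$. So the generators of type 0 or 2, apart from $x$ and the $y_a$, are
of two kinds:
\begin{itemize}
\item the \emph{inner} ones $y_U$, with $\emptyset\neq U\subsetneq T$;
\item the \emph{outer} ones $y_U+o$, with $U\subset T$ and $1\leq|U|\leq2$, where
$o$ is some $y_a$, or $o=x$ in the case of type 2.
\end{itemize}
In both cases $U$ is the value of $U_T$ on the generator, and we call it the
\emph{trace}.

\begin{lemma}\label{traces}
\begin{enumerate}[(i)]
\item If the traces of some inner and outer generators form a partition of $T$,
then these generators do not span a cone, and at least two of them are inner.
\item If the trace of an outer generator has two elements, then it contains the
trace of every outer generator.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $k$ of the generators are outer, their total sum is $x+o_1+\dots+o_k$.
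These terms span a cone, so the statement follows from (\ref{short}).

(ii) Let $v=y_{12}+o$ and $v'=y_U+o'$ be outer. If $U\subseteq\{3,4\}$, we get a
partition of $T$ by adding at most one inner generator, against (i). So it is
enough to exclude $U=\{1,3\}$. In this case
\[
v+y_3+o'=v'+y_2+o .
\]
If $o=x$, then $v,y_3,o'$ span a cone, by lemma~\ref{typetwo}(i) and
theorem~\ref{reid}; this contradicts (\ref{short}). The case $o'=x$ is symmetric.
If $o=o'=y_a$, then $\{1,2,3,a\}$ is a second 4-block. If $o=y_a$ and $o'=y_b$
with $a\neq b$, then $\ell(y_{123ab})\leq2$ by (\ref{short}). This gives a second
decomposition of $y_1+\dots+y_n$ of length at most $n-3$, which is impossible.
\end{proof}

We can now describe the covers of 4-blocks and of 3-blocks. We call a 3-block
\emph{minimal} if it contains no 2-block.

\begin{prop}\label{four}
If a $4$-block $T$ has a cover, then $y_T$ lies in a primitive collection of
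order three, and $T$ contains a minimal $3$-block.
\end{prop}

\begin{proof}
We keep the notation above. The cover consists of inner and outer generators. By
lemma~\ref{traces}(i) two of their traces meet, and by minimality neither
contains the other.

Suppose that both have two elements. The two generators are not both inner, by
lemma~\ref{basic}(i), and not both outer, by lemma~\ref{traces}(ii). So we may
assume that they are $v=y_{12}+o$ and $y_{13}$. A generator of the cover whose
trace contains 4 is inner, by lemma~\ref{traces}(ii). By minimality its trace
contains neither 2 nor 3, and $\{1,4\}$ is not a block; so it is $y_4$. But then
$v+y_{13}+y_4=x+o+y_1$ contradicts (\ref{short}).

So we may assume that the cover is $\{t,v\}$, where $t=y_{123}$, and the trace of
$v$ contains 3 and 4. Since $t$ and $y_4$ are partners, $v\neq y_{34}$, and by
lemma~\ref{typetwo}(ii) $v$ does not have type 2. Up to symmetry, $v=y_{34j}$,
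where $j=2$ or $j\notin T$. Then
\[
t+v=x+y_3+y_j .
\]
By (\ref{short}), the generators $x,y_3,y_j$ do not span a cone, and no two of
them are partners. So they form a primitive collection.

It remains to show that $\{1,2,3\}$ is minimal. If $j=2$, this holds because $y_2$
and $y_3$ are not partners, and the partner of $y_1$ is $v$. Let $j\notin T$. Then
$\{1,2\}$ is not a block, by lemma~\ref{traces}(i). Suppose that $\{1,3\}$ is a
block. Apply theorem~\ref{reid} first to $y_{13}+y_2=t$ and then to
$y_1+y_3=y_{13}$: we find that $t,v,y_{13},y_1$ span a cone. Since
$t+v+y_1=x+y_{13}+y_j$, this contradicts (\ref{short}). The case of $\{2,3\}$ is
symmetric.
\end{proof}

\begin{prop}\label{three}
If a minimal $3$-block $S$ has a cover in $\sigma$, then $\sigma$ contains a
$4$-block $T$ with $|S\cap T|=2$.
\end{prop}

\begin{proof}
Let $S=\{1,2,3\}$ and $t=y_S$. By lemma~\ref{basic}(iii), a 4-block in $\sigma$
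contains at least two elements of $S$. So there are two cases to exclude.

\smallskip

\noindent(I) \emph{$S$ is contained in a 4-block $T=\{1,2,3,4\}$ in $\sigma$.} We
keep the notation above. By lemma~\ref{typetwo}(ii) there are no generators of
type 2. There are no 2-blocks in $T$, because $S$ is minimal and $y_4$ is the
partner of $t$. An outer generator does not contain two elements of $S$ in its
support, for otherwise lemma~\ref{basic}(ii) would give a second 4-block. So the
cover consists of generators of the forms $y_i$, $y_{ia}$, $y_{i4a}$, $y_{ij4}$,
with $i,j\in S$.

Suppose that it contains $t'=y_{234}$. Let $v$ be an element of the cover with
$1\in U_S(v)$. By lemma~\ref{traces}(i), $v$ is neither $y_1$ nor $y_{1a}$. If
$v=y_{14a}$, then $t+t'+v=2x+y_a$ contradicts (\ref{short}). So up to symmetry
$v=y_{124}$. Then $t+t'+v=2x+y_2$, so $x$ and $y_2$ are partners. Now
$t'+v=(x+y_2)+y_4$ contradicts (\ref{short}).

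Hence the cover has three elements, each with exactly one element of $S$ in its
support. If one of them is $y_{34a}$, then by lemma~\ref{traces}(ii) the other two
are $y_1$ and $y_2$, against lemma~\ref{traces}(i). So all have the form $y_i$ or
$y_{ia}$. If $k$ of them are outer, their sum is $t+o_1+\dots+o_k$, so $k=3$ by
(\ref{short}). Adding $y_4$, we get a partition of $T$ with only one inner
generator, again against lemma~\ref{traces}(i).

\smallskip

\noindent(II) \emph{$\sigma$ contains no 4-block.} There are no generators of
type 2, and by lemma~\ref{basic}(ii) no block other than $S$ contains two elements
of $S$. In particular:
\begin{equation}\label{part}\tag{$\dagger$}
\begin{minipage}{0.85\textwidth}
if $S\subseteq W$ and $\ell(y_W)\leq2$, then $t$ is a term of the shortest
decomposition of $y_W$.
\end{minipage}
\end{equation}
The cover consists of three generators $v_i=y_i+y_{A_i}$, $i=1,2,3$, where
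$A_i\cap S=\emptyset$ and $|A_i|\leq2$. If $|A_i|=2$, then $y_{S\cup A_i}$ has two
decompositions of length three, one containing $t$ and one containing $v_i$. So
it has a shorter one, and by (\ref{part}) $A_i$ is a block. Thus each $y_{A_i}$ is
zero or a generator. From $v_1+v_2+v_3=t+\sum y_{A_i}$ and (\ref{short}), no $A_i$
is empty. From
\[
v_1+v_2+y_3=t+y_{A_1}+y_{A_2}
\]
and (\ref{short}), the generators $t,y_{A_1},y_{A_2}$ do not span a cone.

By lemma~\ref{basic}(i), $A_1$ and $A_2$ are equal or disjoint. So these
generators, without repetitions, give a decomposition of $y_W$, where
$W=S\cup A_1\cup A_2$, and it is not the shortest. By lemma~\ref{basic}(iv),
$A_1$ and $A_2$ are singletons. Then $\ell(y_W)\leq2$, and by (\ref{part}) they are
distinct and $A_1\cup A_2$ is a block. Now $y_{A_1}$ has the two partners $y_1$
and $y_{A_2}$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{facto}]
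Suppose that $f$ is not an isomorphism, so that there is at least one block. It
is enough to find a block without covers. Indeed, by lemma~\ref{criterion}, $f$
then factors through a smooth equivariant blow-up $Y_1\to Y$. The fibers of
$X\to Y_1$ have dimension at most 3, and we conclude by induction on
$\rho_X-\rho_Y$. So we assume that every block has a cover, and we count the
4-blocks in the whole of $\fy$.

\smallskip

\noindent 1) \emph{There is a 4-block.} Suppose not. By proposition~\ref{three},
every 3-block contains a 2-block. So there is a 2-block $S=\{1,2\}$. Moreover,
every block containing an index $i$ also contains the support of a partner of
$y_i$. Hence, in a cone $\sigma$ containing $S$, every block that meets $S$
contains it. So the only possible cover of $S$ is $\{y_1,y_2\}$, which does not
span a cone. This is a contradiction.

\smallskip

\noindent 2) \emph{There are at most two 4-blocks.} Suppose that there are three,
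and let $x_1,x_2,x_3$ be the corresponding generators. We have seen that distinct
4-blocks do not lie in a common cone of $\fy$. So each $\{x_i,x_j\}$ is a
primitive collection, and $x_i+x_j$ is zero or a generator. At most one of these
sums is zero, so we may assume that $x_1+x_2$ and $x_1+x_3$ are generators. By
theorem~\ref{pairs}(i), $x_2+x_3=-x_1$, which is therefore a generator. Now $x_1$
forms a primitive collection with each of $x_2$, $x_3$ and $-x_1$. By
theorem~\ref{pairs}(ii) it lies in no primitive collection of order three, and
this contradicts proposition~\ref{four}.

\smallskip

\noindent 3) Let $T$ be a 4-block. By proposition~\ref{four} it contains a minimal
3-block $S$. By proposition~\ref{three} there is a 4-block $T'$ such that
$|S\cap T'|=2$ and $S\cup T'$ lies in a cone $\sigma\in\fy$. In particular
$T'\neq T$, so these are the only 4-blocks. The element of $T\smallsetminus S$ is
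not in $T'$, because $\sigma$ does not contain $T$. Hence $T\cap T'$ has two
elements and is contained in $S$.

The same argument, starting from $T'$, gives a 3-block $S'\subset T'$ that
contains $T\cap T'$. Now $S$ and $S'$ are 3-blocks in $\sigma$ with two common
elements, so $S\cup S'$ is a 4-block in $\sigma$. It contains $S$, so it is
different from $T'$. This is impossible, and the proof is complete.
\end{proof}

\end{document}
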